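\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\g}{\mathfrak g}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\e}{\varepsilon}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Lie}{Lie}

\title{Spherical adjoint and coadjoint orbits in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\g$ be the Lie algebra of a simple algebraic group $G$ over an algebraically closed field. We determine all spherical $G$-orbits in $\g$ and in $\g^*$, with no restriction on the characteristic or on the isogeny type.
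\end{abstract}

\section{Introduction}

Let $k$ be an algebraically closed field and $G$ a simple algebraic group over $k$, with Lie algebra $\g$. A $G$-orbit is \emph{spherical} when it contains a dense orbit of a Borel subgroup. The purpose of this paper is to classify the spherical orbits of $G$ in $\g$ and in the dual space $\g^*$, in every characteristic.

In characteristic zero the spherical nilpotent orbits were found by Panyushev \cite{Pa1,Pa2} (see also \cite{McG}). They are the orbits of height at most $3$, and they are represented by sums of root vectors for pairwise orthogonal simple roots. All other spherical orbits are semisimple (see \cite{Pa3}). Fowler and R\"ohrle \cite{FR} extended the description of the nilpotent ones to good characteristic, and a second proof was given in \cite{Ca}; bad primes are only touched upon in \cite[\S4.5]{FR}. For conjugacy classes in the group the problem is solved in all characteristics \cite{CCC,Ca,Co1,Co2}. In bad characteristic, however, there is no Springer isomorphism, and the orbits in $G$, $\g$ and $\g^*$ are in general different (see \cite{Xue} for $\g^*$). To our knowledge the spherical orbits in $\g$ and $\g^*$ had not been determined in this case.

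The complete answer is Theorem \ref{main}. Panyushev's height criterion holds in both $\g$ and $\g^*$ for every prime (Theorem \ref{nilpotent}). The list of spherical nilpotent orbits in $\g^*$, with their dimensions, does not depend on the characteristic. In $\g$ there are additional orbits exactly in types $B_n$, $C_n$, $F_4$ in characteristic $2$ and in type $G_2$ in characteristic $3$. In characteristic $2$ there are also five families of spherical orbits which are neither semisimple nor nilpotent up to a fixed vector.

Our second aim is a characterization in terms of the restricted structure: in characteristic $2$ a nilpotent element $x\in\g$ has a spherical orbit if and only if $x^{[2]}=0$, see Theorem \ref{square}. Some consequences are collected in the same section.

\section{Preliminaries}

We write $p\geq0$ for the characteristic of $k$. The group $G$ is simple of rank $n$ and of any isogeny type. We fix a maximal torus $T$ and a Borel subgroup $B=TU$. Let $\Phi\supset\Phi^+$ be the roots and the positive roots, $W$ the Weyl group and $X_\alpha=\{x_\alpha(t)\mid t\in k\}$ the root subgroups. Simple roots $\alpha_i$ and coordinates $\e_i$ are those of \cite{Bou}. Let $m\in\{1,2,3\}$ be the ratio of the squared lengths of long and short roots; $p$ is called \emph{special} if $p=m$. A tilde marks a subsystem of short roots. Subgroups are closed and reduced, $H_v$ is the stabilizer of $v$ in $H$, and $H^\circ$ is the identity component of $H$. A subgroup $H$ is spherical if $G/H$ is. A vector $v$ is spherical if $G.v$ is, that is, if $G_v$ is.

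Throughout, $V$ is $\g$ or $\g^*$. It decomposes into weight spaces as $V=V_0\oplus\bigoplus_{\alpha\in\Phi}V_\alpha$. Let $e_\alpha$ be Chevalley generators of $\g$ and $h_\alpha=[e_\alpha,e_{-\alpha}]$. We choose $v_\alpha\in V_\alpha$ by $v_\alpha=e_\alpha$ if $V=\g$, and by $v_\alpha(e_{-\alpha})=1$ if $V=\g^*$. All these objects are defined over $\Z$. For $s\in V_0$ and $\beta\neq\pm\alpha$ we have (see \cite{St})
\begin{equation}\label{action}
x_\alpha(t).s=s\pm t\,a_\alpha(s)v_\alpha,\qquad
x_\alpha(t).v_\beta\in v_\beta+t\,c_{\alpha\beta}v_{\alpha+\beta}+\sum_{i\geq2}V_{\beta+i\alpha}.
\end{equation}
Here $a_\alpha(s)=d\alpha(s)$ if $V=\g$, and $a_\alpha(s)=s(h_\alpha)$ if $V=\g^*$. The term $c_{\alpha\beta}v_{\alpha+\beta}$ is absent if $\alpha+\beta\notin\Phi$. Otherwise, if $\beta-q\alpha,\dots,\beta+q'\alpha$ is the $\alpha$-string through $\beta$, then
\begin{equation}\label{constants}
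c_{\alpha\beta}=\pm(q+1)\ \text{ if }V=\g,\qquad c_{\alpha\beta}=\pm q'\ \text{ if }V=\g^*.
\end{equation}
In particular, if $\alpha$, $\beta$ are short and $\alpha+\beta$ is a long root, then $c_{\alpha\beta}=\pm m$ in $\g$ and $c_{\alpha\beta}=\pm1$ in $\g^*$.

For $s\in V_0$ we put $\Psi_s=\{\alpha\in\Phi\mid a_\alpha(s)=0\}$. The group $G_s^\circ$ contains $T$, so it is generated by $T$ and the $X_\alpha$ with $\alpha\in\Psi_s$. Thus $s$ lies in the fixed space $V^G$ exactly when $\Psi_s=\Phi$.

It is convenient to describe $\Psi_s$ by an additive map. If $V=\g^*$ and $p$ is special (the \emph{dual case}), we put $R=\Phi^\vee$ and $\hat\alpha=\alpha^\vee$. In all other cases we put $R=\Phi$ and $\hat\alpha=\alpha$. We define a homomorphism $\phi_s:\Z R\to k$ by $\phi_s(\hat\alpha)=a_\alpha(s)$, with one exception: if $V=\g^*$ and $p$ is not special, the right-hand side is multiplied by $m$ for long $\alpha$, which makes the map additive on $\Z\Phi$. In every case $\hat\Psi_s=R\cap\ker\phi_s$, a closed subsystem of $R$. We number the simple roots of $R$ according to the type of $R$. Then $\varpi_i:\Z R\to\Z$ is the coefficient of the $i$-th simple root, and $m_i$ is the value of $\varpi_i$ on the highest root of $R$.

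A vector $v$ is \emph{nilpotent} if $0\in\overline{G.v}$, and \emph{semisimple} if $G.v$ meets $V_0$. It is \emph{mixed} if it is neither semisimple nor the sum of an element of $V^G$ and a nilpotent vector. The closure of an orbit contains exactly one closed orbit. For $s\in V_0$ the orbit $G.s$ is closed, since $B.s=U.s$ is closed and $G/B$ is complete.

A \emph{Levi subsystem} is a subset $\Sigma\subseteq\Phi$ with $\Sigma=\Phi\cap\Q\Sigma$. We write $L_\Sigma$ for the corresponding Levi subgroup containing $T$ and $Z_\Sigma$ for its connected centre, and we put $B_\Sigma=B\cap L_\Sigma$, $U_\Sigma=U\cap L_\Sigma$. The fixed space of $Z_\Sigma$ is $V_\Sigma=V_0\oplus\bigoplus_{\alpha\in\Sigma}V_\alpha$. Finally, $D(\Sigma)$ is the set of roots of $\Sigma$ which are dominant for $\Sigma\cap\Phi^+$.

We fix a conjugation invariant norm on the rational cocharacters of $G$, coming from a $W$-invariant scalar product. For such a cocharacter $\lambda$, let $P_\lambda$ be its parabolic subgroup, $\hgt\lambda$ its largest weight on $V$, and $V[\lambda]$ the sum of its weight spaces of weight at least $2$. Let $v\neq0$ be nilpotent. The $\lambda$ of least norm with $v\in V[\lambda]$ are called \emph{optimal} for $v$. By Kempf \cite{Ke}, they exist, they all define the same parabolic subgroup $P(v)$, they form one $P(v)$-orbit, and $G_v\leq P(v)$. The \emph{height} of $v$ is $\hgt\lambda$ for an optimal $\lambda$; the height of $0$ is $0$. In zero or good characteristic this is the usual height (see \cite[\S2]{FR}).

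\section{The classification}

Our arguments do not distinguish good primes from bad ones, and they use no classification of nilpotent orbits in positive characteristic. We begin with the results we need from the literature.

\begin{theorem}[{\cite[Corollary 2.6]{Kn}}]\label{knop}
If a Borel subgroup of a connected reductive group has a dense orbit on a variety acted on by that group, then it has finitely many orbits there. In particular, every orbit in the closure of a spherical orbit is spherical.
\end{theorem}

\begin{theorem}[\cite{Pa1}]\label{panyushev}
In characteristic $0$, a nilpotent element $x\in\g$ is spherical if and only if $(\ad x)^4=0$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 3.4]{KR}}]\label{deformation}
Let $\mathcal H$ be a flat subgroup scheme of a split reductive group scheme over a Dedekind domain. If one geometric fibre of $\mathcal H$ is a spherical subgroup, then all of them are.
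\end{theorem}

Let $A$ be the ring of Witt vectors of $k$ (or $k[[t]]$ if $p=0$), and $K$ its field of fractions. For a subgroup $H$ of $G_K$, the schematic closure of $H$ in $G_A$ is a flat subgroup scheme. We write $\bar H$ for the group of $k$-points of its special fibre. Then $\dim\bar H=\dim H$, and by Theorem \ref{deformation} $\bar H$ is spherical if and only if $H$ is spherical over $\bar K$. For a closed subsystem $\Psi\subseteq\Phi$, let $M_\Psi$ be the subgroup generated by $T$ and the $X_\alpha$, $\alpha\in\Psi$.

\begin{lemma}\label{lift}
\begin{itemize}
\item[(a)] If $\tilde v\in V_A$ is spherical over $\bar K$, then its reduction $v\in V$ is spherical.
\item[(b)] If $H=(M_\Psi)_K$, then $\bar H^\circ=M_\Psi$. Hence $M_\Psi$ is spherical if and only if it is so in characteristic $0$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) If $H$ is the stabilizer of $\tilde v$ in $G_K$, then $\bar H$ is spherical and fixes $v$.

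(b) The group $\bar H$ contains $T$ and the $X_\alpha$ with $\alpha\in\Psi$, and it has dimension $n+|\Psi|$.
\end{proof}

\noindent\emph{Strategy.} We first show that a spherical vector is fixed by a maximal unipotent subgroup of a suitable Levi subgroup. This leaves a short list of candidates. Each candidate is then either shown to be spherical by comparison with characteristic $0$, or excluded inside a Levi subgroup of semisimple rank $2$.

\subsection{A normal form}

In this subsection $G$ may be any connected reductive group. The first lemma is the linear counterpart of the reduction to Levi subgroups used for conjugacy classes in \cite[\S3]{Co2}.

\begin{lemma}\label{levi}
Let $v$ be spherical, $\Sigma$ a Levi subsystem and $y\in\overline{G.v}\cap V_\Sigma$. Then $L_\Sigma.y$ has finitely many $B_\Sigma$-orbits. In particular
$\dim L_\Sigma.y\leq\dim B_\Sigma-\dim Z_\Sigma$.
\end{lemma}
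\begin{proof}
Choose a cocharacter $\lambda$ of $Z_\Sigma$ with centralizer $L_\Sigma$. Then $B'=R_u(P_\lambda)B_\Sigma$ is a Borel subgroup of $G$. Suppose that $y_1,y_2\in V_\Sigma$ satisfy $y_2=ub.y_1$, with $u\in R_u(P_\lambda)$ and $b\in B_\Sigma$. Applying $\lambda(t)$ gives $y_2=\lambda(t)u\lambda(t)^{-1}b.y_1$, and letting $t\to0$ gives $y_2=b.y_1$. Thus distinct $B_\Sigma$-orbits in $L_\Sigma.y$ lie in distinct $B'$-orbits of $\overline{G.v}$, and Theorem \ref{knop} applies. The inequality follows because $Z_\Sigma$ acts trivially on $V_\Sigma$.
\end{proof}

We call a Levi subsystem $\Sigma$ \emph{admissible} if each of its irreducible components is
\begin{itemize}
\item of type $A_1$, or
\item of type $B_2$, with $V=\g$ and $p=2$, or
\item of type $G_2$, with $V=\g$ and $p=3$.
\end{itemize}
The empty set is admissible. For admissible $\Sigma$ the set $D(\Sigma)$ is a basis of $\Q\Sigma$, and we put
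\[
v_\Sigma=\sum_{\beta\in D(\Sigma)}v_\beta .
\]
Let $\beta$ be the short dominant root in a component of type $B_2$ or $G_2$. There are positive roots $\alpha$ in this component with $\alpha+\beta\in\Phi$. For each of them $\alpha$ is short, $\alpha+\beta$ is long and $2\alpha+\beta\notin\Phi$. By \eqref{constants}, $v_\beta$ is fixed by $U_\Sigma$ exactly when $V=\g$ and $p$ is special for the component. In particular $U_\Sigma$ fixes $v_\Sigma$ when $\Sigma$ is admissible.

A \emph{normal pair} $(s,\Sigma)$ consists of $s\in V_0$ and an admissible $\Sigma\subseteq\Psi_s$. Since $D(\Sigma)$ is linearly independent, the closure of $T.(s+v_\Sigma)$ contains $s+\sum_{\beta\in D'}v_\beta$ for every $D'\subseteq D(\Sigma)$. In particular it contains $s$, so $s+v_\Sigma$ is nilpotent exactly when $s=0$.

The next proof starts as in Bala--Carter theory. The dimension count is a familiar one; compare \cite[\S4.1]{FR} and \cite{Br}.

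\begin{proposition}\label{normal}
Every spherical vector is conjugate to $s+v_\Sigma$ for some normal pair $(s,\Sigma)$. Two normal pairs give conjugate vectors if and only if they are conjugate under $W$.
\end{proposition}
\begin{proof}
Let $v$ be spherical and $S$ a maximal torus of $G_v$. We may assume $S\leq T$. Let $\Sigma$ be the set of roots trivial on $S$ and $L=L_\Sigma=C_G(S)$. The fixed space of $S$ is $V_\Sigma$, so $Z_\Sigma$ fixes $v$, and $S=Z_\Sigma$ by maximality.

The group $L_v^\circ$ has the central maximal torus $S$. Hence $L_v^\circ=S\times H$, with $H$ connected and unipotent. By Lemma \ref{levi},
\[
\dim H=\dim L-\dim L.v-\dim S\ \geq\ \dim L-\dim B_\Sigma=\dim U_\Sigma .
\]
After conjugating $v$ by an element of $L$ we therefore have $H=U_\Sigma$.

The space of $U_\Sigma$-fixed vectors is $T$-stable, so every weight component of $v$ is fixed by $U_\Sigma$. Write $v=s+\sum_{\beta\in D}c_\beta v_\beta$, with $s\in V_0$, $D\subseteq\Sigma$ and all $c_\beta\neq0$. The vector $s$ is fixed by $B_\Sigma$, hence by $L$, so $\Sigma\subseteq\Psi_s$. The weight of a $U_\Sigma$-fixed weight vector is dominant, so $D\subseteq D(\Sigma)$. Moreover $D$ spans $\Q\Sigma$, because $T_v^\circ=Z_\Sigma$.

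An irreducible root system has one dominant root of each length. Hence every component of $\Sigma$ has type $A_1$, $B_2$ or $G_2$, and $D=D(\Sigma)$. By the observation made before the proposition, $\Sigma$ is admissible. Using $T$ we can make all $c_\beta$ equal to $1$. This proves the first assertion.

Now let $(s,\Sigma)$ be any normal pair, $v=s+v_\Sigma$ and $L=L_\Sigma$. The only Borel subgroup of $L$ containing $U_\Sigma$ is $B_\Sigma$, and $(B_\Sigma)_v^\circ=Z_\Sigma U_\Sigma$. So $Z_\Sigma U_\Sigma$ is a Borel subgroup of $L_v^\circ$. As $L_v$ is the centralizer of $Z_\Sigma$ in $G_v$, the torus $Z_\Sigma$ is maximal in $G_v$.

Suppose that $g.v=v'=s'+v_{\Sigma'}$ for a second normal pair. By conjugacy of the maximal tori of $G_{v'}$ we may assume $gZ_\Sigma g^{-1}=Z_{\Sigma'}$. Then $gLg^{-1}=L_{\Sigma'}$, and $g=l\dot w$ with $l\in L_{\Sigma'}$ and $\dot w$ representing some $w\in W$ with $w\Sigma=\Sigma'$. Both $g.s=w.s$ and $s'$ are $L_{\Sigma'}$-fixed points in the closure of $L_{\Sigma'}.v'$. This closure contains only one closed orbit, so $w.s=s'$.

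Conversely, suppose $w.s=s'$ and $w\Sigma=\Sigma'$. Modifying $w$ by the Weyl group of $\Sigma'$, which fixes $s'$, we may assume $wD(\Sigma)=D(\Sigma')$. Then $\dot w.v$ is $T$-conjugate to $v'$.
\end{proof}

\subsection{Nilpotent orbits}

From now on $G$ is simple. Let $\Sigma$ be admissible. Choose in each component the shortest dominant root, and let $\Sigma_0$ consist of these roots and their negatives. Then $\Sigma_0$ is a Levi subsystem all of whose components have rank $1$. We put
\[
\lambda_\Sigma=\sum_{\beta\in D(\Sigma_0)}\beta^\vee .
\]

\begin{lemma}\label{optimal}
If $\Sigma$ is admissible and non-empty, then $\lambda_\Sigma$ is optimal for $v_\Sigma$, and $\hgt\lambda_\Sigma\leq3$.
\end{lemma}
\begin{proof}
The group $P(v_\Sigma)$ contains $Z_\Sigma U_\Sigma$. Let $B'$ be a Borel subgroup of $P(v_\Sigma)$ containing $Z_\Sigma U_\Sigma$. Then $B'\cap L_\Sigma=C_{B'}(Z_\Sigma)$ is a Borel subgroup of $L_\Sigma$ containing $U_\Sigma$, so it equals $B_\Sigma$. Hence $T\leq P(v_\Sigma)$, and some optimal $\lambda$ is a rational cocharacter of $T$.

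This $\lambda$ is the vector of least norm with $\pair\beta\lambda\geq2$ for all $\beta\in D(\Sigma)$. The roots in $D(\Sigma_0)$ are pairwise orthogonal, so the vector of least norm satisfying the conditions for $\beta\in D(\Sigma_0)$ is $\lambda_\Sigma$. It also satisfies the remaining condition, if there is one, since it takes the value $m$ on the highest root of a component of rank $2$. So $\lambda=\lambda_\Sigma$.

On $\Sigma_0$ the values of $\lambda_\Sigma$ are $\pm2$. A root $\alpha\notin\Sigma_0$ is not in the span of the orthogonal set $D(\Sigma_0)$, so Bessel's inequality is strict and gives
\[
|\pair\alpha{\lambda_\Sigma}|\leq\sum_{\beta\in D(\Sigma_0)}|\pair\alpha{\beta^\vee}|\leq\sum_{\beta\in D(\Sigma_0)}\pair\alpha{\beta^\vee}\pair\beta{\alpha^\vee}<4.\qedhere
\]
\end{proof}

\begin{proposition}\label{small}
If $\hgt\lambda<4$, then every $v\in V[\lambda]$ is spherical.
\end{proposition}
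\begin{proof}
We may assume that $\lambda$ is a rational cocharacter of $T$. Lift the coordinates of $v$ to get $\tilde v\in V_A[\lambda]$. Over $\bar K$ the Killing form identifies $\g^*$ with $\g$, respecting weights, so we may regard $\tilde v$ as an element of $\g_{\bar K}$. The operator $(\ad\tilde v)^4$ raises $\lambda$-weights by at least $8$, while all these weights lie strictly between $-4$ and $4$. Hence it is zero. Apply Theorem \ref{panyushev} and Lemma \ref{lift}(a).
\end{proof}

\begin{theorem}\label{nilpotent}
Let $V=\g$ or $\g^*$, in any characteristic. For a nilpotent vector $v\in V$ the following are equivalent:
\begin{itemize}
\item[(a)] $v$ is spherical;
\item[(b)] $v$ is conjugate to $v_\Sigma$ for an admissible $\Sigma$;
\item[(c)] the height of $v$ is at most $3$.
\end{itemize}
The spherical nilpotent orbits correspond bijectively to the $W$-classes of admissible subsystems.
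\end{theorem}
\begin{proof}
Proposition \ref{normal} gives (a)$\Rightarrow$(b) and the uniqueness of the class of $\Sigma$. Lemma \ref{optimal} gives (b)$\Rightarrow$(c), and Proposition \ref{small} gives (c)$\Rightarrow$(a).
\end{proof}

The non-empty admissible subsystems with $\Sigma=\Sigma_0$ are listed in Table \ref{tnil}. The number $d(\Sigma)$ is the dimension of the complex nilpotent orbit with Bala--Carter label $\Sigma$ (see \cite{CM}). It equals $\dim G/P_\lambda+\dim V[\lambda]$ for $\lambda=\lambda_\Sigma$, an expression independent of $p$. The subsystems with $\Sigma\neq\Sigma_0$ are listed in Table \ref{textra}. There $\Sigma$ is only the type of the Levi subsystem: $v_\Sigma$ is not a regular nilpotent element of $V_\Sigma$.

\begin{table}[ht]
\centering
$\begin{array}{|c||c|c|c|}
\hline
G&\Sigma&\text{range}&d(\Sigma)\\
\hline\hline
A_n&rA_1&2\leq2r\leq n+1&2r(n+1-r)\\
\hline
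B_n&rA_1&2\leq2r\leq n&4r(n-r)\\
&rA_1+\tilde A_1&0\leq2r\leq n-1&(2r+2)(2n-2r-1)\\
\hline
C_n&r\tilde A_1&2\leq2r\leq n&2r(2n-2r+1)\\
&r\tilde A_1+A_1&0\leq2r\leq n-1&(2r+1)(2n-2r)\\
\hline
D_n&rA_1\ \text{(two classes if $2r=n$)}&2\leq2r\leq n&2r(2n-2r-1)\\
&rA_1+D_2&0\leq2r\leq n-2&4(r+1)(n-r-1)\\
\hline
E_6&A_1,\ 2A_1,\ 3A_1&&22,\ 32,\ 40\\
E_7&A_1,\ 2A_1,\ (3A_1)'',\ (3A_1)',\ 4A_1&&34,\ 52,\ 54,\ 64,\ 70\\
E_8&A_1,\ 2A_1,\ 3A_1,\ 4A_1&&58,\ 92,\ 112,\ 128\\
F_4&A_1,\ \tilde A_1,\ A_1+\tilde A_1&&16,\ 22,\ 28\\
G_2&A_1,\ \tilde A_1&&6,\ 8\\
\hline
\end{array}$
\caption{Spherical nilpotent orbits present in $\g$ and $\g^*$ for every $p$.}\label{tnil}
\end{table}

\begin{table}[ht]
\centering
$\begin{array}{|c|c||c|c||c|c|}
\hline
G&p&\Sigma&\dim G.v_\Sigma&\Sigma_0&\dim G.v_{\Sigma_0}\\
\hline\hline
B_n&2&rA_1+B_2,\ \ 0\leq2r\leq n-2&(2r+2)(2n-2r-1)&rA_1+\tilde A_1&(2r+1)(2n-2r)\\
C_n&2&(r-1)\tilde A_1+B_2,\ \ 2\leq2r\leq n&2r(2n-2r+1)&r\tilde A_1&4r(n-r)\\
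F_4&2&B_2&22&\tilde A_1&16\\
G_2&3&G_2&8&\tilde A_1&6\\
\hline
\end{array}$
\caption{The additional spherical nilpotent orbits in $\g$, for $p$ special.}\label{textra}
\end{table}

We call $\Sigma$ \emph{defective} if $\Sigma=\Sigma'_0$ for some admissible $\Sigma'\neq\Sigma$. This can happen only if $V=\g$ and $p$ is special, and these $\Sigma$ are the entries of the fifth column of Table \ref{textra}.

\begin{proposition}\label{dimension}
Let $\Sigma$ be admissible and non-empty. If $\Sigma$ is not defective, then $\overline{G.v_\Sigma}=G.V[\lambda_\Sigma]$, and this variety has dimension $d(\Sigma_0)$. If $\Sigma$ is defective, the dimension of $G.v_\Sigma$ is given by the last column of Table \ref{textra}.
\end{proposition}
\begin{proof}
Put $\lambda=\lambda_\Sigma=\lambda_{\Sigma_0}$ and $P=P_\lambda$. Let $V'$ be any $P$-stable subspace of $V[\lambda]$ containing $v_{\Sigma_0}$. The map $G\times_PV'\to V$ is proper. If $v_{\Sigma_0}\in g.V'$, then $g.\lambda$ is optimal for $v_{\Sigma_0}$, so $g\in P$. Thus one fibre is a single point, and the closed irreducible variety $X=G.V'$ has dimension $\dim G/P+\dim V'$.

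By Proposition \ref{small} and Theorem \ref{nilpotent}, $X$ is a finite union of spherical nilpotent orbits. Let $G.v_{\Sigma'}$ be the dense one. We have $v_{\Sigma'}\in G.V[\lambda]$ and $v_{\Sigma_0}\in\overline{G.v_{\Sigma'}}\subseteq G.V[\lambda_{\Sigma'}]$. By Lemma \ref{optimal}, $\lambda$ and $\lambda_{\Sigma'}$ have the same norm. So a conjugate of $\lambda$ is optimal for $v_{\Sigma'}$, and $\lambda$, $\lambda_{\Sigma'}$ are conjugate under $W$.

In characteristic $0$, $\lambda$ is the semisimple member of an $\mathfrak{sl}_2$-triple through $v_{\Sigma_0}$, and so it determines the orbit of $v_{\Sigma_0}$. Proposition \ref{normal} for $p=0$ now shows that $\Sigma'_0$ is conjugate to $\Sigma_0$. We may assume $\Sigma_0'=\Sigma_0$.

By Table \ref{textra} there is, up to conjugacy, at most one admissible $\Sigma''\neq\Sigma_0$ with $\Sigma''_0=\Sigma_0$. If it exists, $v_{\Sigma_0}$ lies in the boundary of $G.v_{\Sigma''}$. Taking $V'=V[\lambda]$ proves the first assertion.

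Let $\Sigma$ be defective, and suppose $V'\neq V[\lambda]$. Then $\dim X<d(\Sigma)=\dim G.v_{\Sigma''}$, so $G.v_\Sigma$ is dense in $X$. Its dimension is $d(\Sigma)$ minus the codimension of $V'$ in $V[\lambda]$. It remains to exhibit $V'$.

For special $p$, the short root vectors generate a submodule of $\g$ which has no long weight. In types $C_n$, $F_4$, $G_2$ we take for $V'$ its intersection with $V[\lambda]$. The codimension is the number of long roots $\alpha$ with $\pair\alpha\lambda\geq2$. This is $2r$ in type $C_n$, where we may take $\lambda=\e_1+\dots+\e_{2r}$. It is $6$ in type $F_4$ and $2$ in type $G_2$.

In type $B_n$ take $D(\Sigma)=\{\e_1,\e_2+\e_3,\dots,\e_{2r}+\e_{2r+1}\}$, so that $\lambda=2\e_1+\e_2+\dots+\e_{2r+1}$. Let $V'$ be spanned by $v_{\e_1}$ and the $v_{\e_i+\e_j}$ with $i<j\leq2r+1$. Consider a root $\gamma$ with $\pair\gamma\lambda\geq0$. If $\gamma+\e_1$ is a root, then $\gamma$ is short and $X_\gamma$ fixes $v_{\e_1}$ by \eqref{constants}. If $\gamma+\e_i+\e_j$ is a root, with $i,j\leq2r+1$, then $\gamma=\e_l-\e_i$ or $\e_l-\e_j$ with $l\leq2r+1$. Hence $V'$ is $P$-stable. The other weights of $V[\lambda]$ are the $\e_1\pm\e_j$ with $j>2r+1$, so the codimension is $2(n-2r-1)$.
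\end{proof}

\subsection{Semisimple orbits}

We use Kr\"amer's classification \cite{Kra} (see also \cite[Tables 1, 2]{KR}) for subgroups of maximal rank. In characteristic $0$, a proper closed subsystem of an irreducible root system $R$ defines a spherical subgroup if and only if it is conjugate to $\{\alpha\in R\mid\varpi_i(\alpha)\in d\Z\}$, where one of the following holds:
\begin{itemize}
\item[(K1)] $m_i=1$ and $d=0$;
\item[(K2)] $m_i=2$ and $d=2$;
\item[(K3)] $(R,i)=(B_n,n)$ or $(C_n,1)$, and $d=0$ (here $m_i=2$);
\item[(K4)] $(R,i)=(G_2,1)$ and $d=3$.
\end{itemize}
The first two cases are the centralizers of inner involutions.

\begin{proposition}\label{semisimple}
A vector $s\in V_0\setminus V^G$ is spherical if and only if $\phi_s$ is $W$-conjugate to $c\varpi_i$ for some $c\in k^*$, where
\begin{itemize}
\item[(a)] $p=2$ and $m_i\leq2$; or
\item[(b)] $p\neq2$, and either $m_i=1$ or $(R,i)$ is $(B_n,n)$ or $(C_n,1)$; or
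\item[(c)] $p=3$ and $(R,i)=(G_2,1)$.
\end{itemize}
\end{proposition}
\begin{proof}
We claim that $s$ is spherical exactly when $\hat\Psi_s$ is in Kr\"amer's list for $R$. If $R=\Phi$, this is Lemma \ref{lift}(b). In the dual case there is a special isogeny from the simply connected cover of $G$ onto a simple group with root system $\Phi^\vee$, which maps $X_\alpha$ onto $X_{\alpha^\vee}$ \cite[\S10]{St}. It takes the subgroup corresponding to $G_s^\circ$ onto $M_{\hat\Psi_s}$. Isogenies preserve sphericity, so the claim follows from Lemma \ref{lift}(b) again.

Suppose that $\hat\Psi_s$ is one of the subsystems (K1)--(K4). It contains every simple root except the $i$-th, so $\phi_s=c\varpi_i$ with $c\neq0$. In cases (K2) and (K4) it also contains the highest root, so $dc=0$ and $p=d$. Thus one of (a), (b), (c) holds. Conversely, in each of these cases $R\cap\ker(c\varpi_i)$ is in the list.
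\end{proof}

The resulting subsystems are displayed in Table \ref{tss}. The map $s\mapsto\phi_s$ has kernel $V^G$. Its image depends on the isogeny type of $G$, and it is all of $\operatorname{Hom}(\Z R,k)$ if $V=\g$ and $G$ is adjoint, or if $V=\g^*$ and $G$ is simply connected.

\begin{table}[ht]
\centering
$\begin{array}{|c||c|c|}
\hline
R&p=2&p\neq2\\
\hline\hline
A_n&A_{l-1}A_{n-l}&A_{l-1}A_{n-l}\\
B_n&D_lB_{n-l}\ \ (1\leq l\leq n)&B_{n-1},\ A_{n-1}\\
C_n&C_lC_{n-l}\ \ (1\leq l<n),\ \ A_{n-1}&C_{n-1},\ A_{n-1}\\
D_n&D_lD_{n-l}\ \ (1\leq l<n),\ \ A_{n-1}&D_{n-1},\ A_{n-1}\\
E_6&D_5,\ A_1A_5&D_5\\
E_7&E_6,\ A_1D_6,\ A_7&E_6\\
E_8&A_1E_7,\ D_8&\text{none}\\
F_4&A_1C_3,\ B_4&\text{none}\\
G_2&A_1\tilde A_1&A_2\ \text{ if }p=3,\ \text{ otherwise none}\\
\hline
\end{array}$
\caption{The type of $\hat\Psi_s$ for spherical $s\in V_0\setminus V^G$.}\label{tss}
\end{table}

\subsection{Mixed orbits}

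For a normal pair, $s+v_\Sigma$ is mixed exactly when $\Psi_s\neq\Phi$ and $\Sigma\neq\emptyset$. The pairs which will occur are those of Table \ref{tmix}, where $p=2$ and $c\in k^*$. For $n=2$, rows 1 and 2 coincide, and so do rows 4 and 5.

\begin{table}[ht]
\centering
$\begin{array}{|c|c|c||c|c|c|}
\hline
&V&G&\phi_s&\Psi_s&D(\Sigma)\\
\hline\hline
1&\g&B_n&c\varpi_n&D_n&\e_1-\e_2,\dots,\e_{2r-1}-\e_{2r}\quad(2\leq2r\leq n)\\
2&\g&C_n&c\varpi_l\ \ (1\leq l<n)&C_lC_{n-l}&2\e_1\\
3&\g&F_4&c\varpi_4&B_4&\alpha_1\\
\hline
4&\g^*&C_n&c\varpi_n&\tilde D_n&\e_1-\e_2,\dots,\e_{2r-1}-\e_{2r}\quad(2\leq2r\leq n)\\
5&\g^*&B_n&c\varpi_1&B_1B_{n-1}&\e_1\\
\hline
\end{array}$
\caption{Spherical mixed orbits, $p=2$.}\label{tmix}
\end{table}

\begin{proposition}\label{mixedyes}
Let $p=2$ and let $(s,\Sigma)$ be as in Table \ref{tmix}. Then $s+v_\Sigma$ is spherical.
\end{proposition}
\begin{proof}
\emph{Rows 1--3.} In characteristic $0$, the group $M=M_{\Psi_s}$ is the connected centralizer of a semisimple element $\sigma$ which acts as an involution. The class of $\sigma\exp(v_\Sigma)$ is one of the following:
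\begin{itemize}
\item in type $B_n$, with $M$ of type $D_n$, the class whose unipotent part has Jordan type $(2^{2r},1^{2n-4r})$ in $SO_{2n}$;
\item in type $C_n$, with $M$ of type $C_lC_{n-l}$, a class whose unipotent part is a transvection;
\item in type $F_4$, with $M$ of type $B_4$, the class of dimension $28$ whose unipotent part is a long root element.
\end{itemize}
All these classes are spherical \cite{CCC}, \cite[Theorems 3.3, 3.5, 3.9]{Ca}. So the stabilizer $H$ of $v_\Sigma$ in $M_K$ is spherical, and hence so is $\bar H^\circ$. This group fixes $v_\Sigma$, and by Lemma \ref{lift}(b) it lies in $G_s^\circ$. Therefore it fixes $s+v_\Sigma$.

\emph{Rows 4, 5.} Put $\mu=\sum_{i=1}^n(-1)^{i-1}\e_i$ in row 4 and $\mu=\e_1$ in row 5. Then $\mu$ is a character of $T$, unless we are in row 4 with $G$ adjoint and $n$ odd. That case does not occur. Indeed every root is even on $\e_1+\dots+\e_n\in\Z\Phi^\vee$, so $\phi_s$ would vanish there, whereas $c\varpi_n$ takes the value $nc\neq0$.

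We may thus regard $\mu$ as an element of $\g^*_\Z$ of weight zero. Its reduction $\bar\mu$ satisfies $\phi_s=c\phi_{\bar\mu}$, so $s-c\bar\mu\in V^G$. Subtracting this vector, dividing by $c$ and acting by $T$, we may assume $s=\bar\mu$.

We have $\pair\mu{\beta^\vee}=2$ for all $\beta\in D(\Sigma)$. By \eqref{action}, over $K$ a product of elements $x_\beta(\pm\frac12)$ takes $\mu+v_\Sigma$ to $\mu$. The stabilizer of $\mu$ is a Levi subgroup of type $A_{n-1}$ in $C_n$, or $B_{n-1}$ in $B_n$, and it is spherical by (K1). Apply Lemma \ref{lift}(a).
\end{proof}

\begin{lemma}\label{ranktwo}
Let $s\in V_0$ and $\beta\in\Psi_s$, and assume that $s+v_\beta$ is spherical. Let $\gamma\in\Phi\setminus\Psi_s$ be not orthogonal to $\beta$, and put $\Sigma=\Phi\cap(\Q\beta+\Q\gamma)$. Then $p=2$, $\Sigma$ has type $B_2$, and $\hat\Sigma\cap\hat\Psi_s$ is the set of long roots of $\hat\Sigma$.
\end{lemma}
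\begin{proof}
This is proved in the Appendix.
\end{proof}

\begin{proposition}\label{mixedno}
Let $(s,\Sigma)$ be a normal pair such that $s+v_\Sigma$ is mixed and spherical. Then $p=2$, and $(\phi_s,\Sigma)$ is $W$-conjugate to an entry of Table \ref{tmix}.
\end{proposition}
\begin{proof}
By Theorem \ref{knop}, $s$ is spherical, and so is $s+v_\beta$ for each $\beta\in D(\Sigma)$.

The set $R\setminus\hat\Psi_s$ is stable under the reflections in the roots of $\hat\Psi_s$. Its span is therefore $W$-stable, so it is the whole space. Consequently every $\beta\in\Psi_s$ is non-orthogonal to some $\gamma\notin\Psi_s$. By Lemma \ref{ranktwo}, $p=2$, the type of $R$ is $B_n$, $C_n$ or $F_4$, and
\begin{equation}\label{long}
\text{if $\beta\in\Psi_s$ and $s+v_\beta$ is spherical, then $\hat\beta$ is a long root of $R$.}
\end{equation}

Fix $\beta\in D(\Sigma)$. We show that $\phi_s$ vanishes on all long roots of $R$. If $R=C_n$, $n\geq2$, the long roots are all congruent to $\hat\beta$ modulo $2\Z R$, and the claim follows. In the other cases the long roots form an irreducible root system. If $\phi_s$ were non-zero on it, the spanning argument above would give a long root $\hat\gamma\notin\hat\Psi_s$ not orthogonal to $\hat\beta$. These two roots generate a Levi subsystem of type $A_2$, contrary to Lemma \ref{ranktwo}.

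By Proposition \ref{semisimple} we may assume $\phi_s=c\varpi_i$ with $m_i\leq2$, and now the $i$-th simple root of $R$ must be short. By \eqref{long}, $\Sigma$ has no component of rank $2$, so $\hat\Sigma$ is conjugate to the subsystem generated by $r\geq1$ pairwise orthogonal long simple roots of $R$. There are three cases.
\begin{itemize}
\item $R=B_n$. Then $i=n$, the map $\phi_s$ is $W$-invariant, and $\hat\Sigma$ is conjugate to the subsystem generated by $\e_1-\e_2,\dots,\e_{2r-1}-\e_{2r}$.
\item $R=C_n$. Then $i<n$ and $r=1$. If $l$ is the rank of the component of $\hat\Psi_s$ containing $\hat\beta$, we may assume $\phi_s=c\varpi_l$ and $\hat\beta=2\e_1$.
\item $R=F_4$. Then $i=4$ and $r=1$. The Weyl group of $\hat\Psi_s=B_4$ fixes $\phi_s$ and is transitive on the long roots.
\end{itemize}
For $V=\g$ we obtain rows 1--3.

Let $V=\g^*$, so that $R=\Phi^\vee$ and $\beta$ is short. Suppose that $\beta$ lies in a subsystem of type $B_2$ contained in $\Psi_s$. Choose in it a short root $\gamma$ such that $\beta+\gamma$ is a long root. By \eqref{action} and \eqref{constants},
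\[
x_\gamma(1).(s+v_\beta)=s+v_\beta\pm v_{\beta+\gamma}.
\]
The closure of the $T$-orbit of this vector contains $s+v_{\beta+\gamma}$, which is therefore spherical. This contradicts \eqref{long}, since $(\beta+\gamma)^\vee$ is short. The case $R=F_4$ is thus excluded, and so is the case $R=C_n$ with $l\geq2$. We are left with rows 4 and 5.
\end{proof}

Propositions \ref{normal}, \ref{semisimple}, \ref{mixedyes}, \ref{mixedno} and Theorem \ref{nilpotent} together give the classification.

\begin{theorem}\label{main}
Let $G$ be a simple algebraic group of any isogeny type, in any characteristic, and let $V=\g$ or $\g^*$. The spherical orbits in $V$ are the orbits of the vectors $s+v_\Sigma$, where $(s,\Sigma)$ is a normal pair satisfying one of the following:
\begin{itemize}
\item[(a)] $s\in V^G$ (the non-empty $\Sigma$ are listed in Tables \ref{tnil} and \ref{textra});
\item[(b)] $\Sigma=\emptyset$, and $\phi_s$ is as in Proposition \ref{semisimple} (Table \ref{tss});
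\item[(c)] $p=2$, and $(\phi_s,\Sigma)$ is $W$-conjugate to an entry of Table \ref{tmix}.
\end{itemize}
Two such pairs define the same orbit if and only if they are conjugate under $W$.\qed
\end{theorem}

\section{Final remarks}

In characteristic $2$, the centralizer of an involution of a reductive group is spherical \cite{Co1}. We now prove the infinitesimal analogue, together with its converse for nilpotent elements. The induction follows the highest root, as in Kostant's cascade.

\begin{theorem}\label{square}
Let $p=2$ and $x\in\g$. The following are equivalent:
\begin{itemize}
\item[(a)] $x$ is nilpotent and spherical;
\item[(b)] $x^{[2]}=0$.
\end{itemize}
\end{theorem}
\begin{proof}
If (a) holds, then $x\in\g[\lambda]$ with $\hgt\lambda\leq3$, by Theorem \ref{nilpotent}. So $x^{[2]}$ lies in the sum of the weight spaces of weight at least $4$, which is zero.

We prove (b)$\Rightarrow$(a) for all connected reductive groups, by induction on $\dim G$. We may assume $0\neq x\in\Lie U$. Write $x=\sum x_i$ with $x_i\in\Lie(U\cap G_i)$, where the $G_i$ are the simple factors of $G$. Then $x_i^{[2]}=0$ and $G.x=\sum G_i.x_i$. So we may assume that $G$ is simple. If its rank is $1$, then $x$ is fixed by $U$, and hence is spherical. Assume that the rank is at least $2$.

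Let $\mathcal O=G.x$ and let $\mathfrak a$ be its linear span, a submodule of $\g$. Let $\beta$ be the dominant root among the longest weights of $\mathfrak a$, and grade $\g=\bigoplus\g(i)$ by $\beta^\vee$. The weights of $\mathfrak a$ other than $\pm\beta$ have degree $-1$, $0$ or $1$. Let $\Gamma$ be the set of those of degree $1$. Then $\Gamma\subseteq\Phi^+$, and the weights of degree $-1$ are the $\gamma-\beta$ with $\gamma\in\Gamma$.

For $\gamma\in\Gamma$, the sum $\gamma+\beta$ is not a root. Otherwise $G$ would have type $G_2$ with $\beta$, $\gamma$ short, and $[e_\gamma,e_\beta]=\pm3e_{\gamma+\beta}\neq0$ would give a longer weight of $\mathfrak a$. By \eqref{constants},
\begin{equation}\label{iso}
[e_\gamma,e_{-\beta}]=\pm e_{\gamma-\beta}\qquad(\gamma\in\Gamma).
\end{equation}

Write $y=y_{-2}+\dots+y_2$ for $y\in\mathcal O$. The condition $y_{-2}\neq0$ defines a non-empty open subset $\mathcal O'$ of $\mathcal O$. Let $y\in\mathcal O'$. By \eqref{iso}, after applying a suitable product of elements $x_\gamma(t_\gamma)\in U$, $\gamma\in\Gamma$, we have $y_{-1}=0$. Now
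\[
0=y^{[2]}=\sum_iy_i^{[2]}+\sum_{i<j}[y_i,y_j],
\]
and $y_i^{[2]}$ has degree $2i$. The component of degree $-1$ gives $[y_{-2},y_1]=0$, so $y_1=0$ by \eqref{iso}. Hence
\[
\mathcal O'\subseteq U.(\mathcal O\cap\mathfrak m),\qquad\text{where }\ \mathfrak m=ke_{-\beta}\oplus\g(0)\oplus ke_\beta .
\]

Since $p=2$, the groups $X_{\pm\beta}$ commute with $X_\delta$ for every root $\delta$ orthogonal to $\beta$. Together with $T$, all these groups generate a connected reductive subgroup $M\neq G$ with Lie algebra $\mathfrak m$. By induction every element of $\mathcal O\cap\mathfrak m$ is nilpotent and spherical for $M$. By Proposition \ref{normal} these elements form finitely many $M$-orbits, and by Theorem \ref{knop} they form finitely many orbits of the Borel subgroup $B\cap M$. So $\mathcal O'$ is covered by finitely many $B$-orbits, and one of them is dense in $\mathcal O$.
\end{proof}

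\begin{corollary}
If $p=2$, then $B$ has finitely many orbits on $\{x\in\g\mid x^{[2]}=0\}$.
\end{corollary}
\begin{proof}
Combine Theorems \ref{square}, \ref{nilpotent} and \ref{knop}.
\end{proof}

\begin{corollary}
Let $p=2$, and let $G$ be adjoint of type $A_n$, $D_n$, $E_n$ or $G_2$. An element $x\in\g$ is spherical if and only if $x^{[2]}\in kx$.
\end{corollary}
\begin{proof}
Here $\g^G=0$, and by Theorem \ref{main} a spherical element is nilpotent or semisimple. An element with $x^{[2]}=cx$, $c\neq0$, is semisimple. In view of Theorem \ref{square} it suffices to consider $0\neq s\in\Lie T$.

We have $d\alpha(s^{[2]})=\phi_s(\alpha)^2$. So $s^{[2]}=cs$ exactly when $\phi_s$ takes its values in $\{0,c\}$. The non-zero homomorphisms $\Z\Phi\to\Z/2\Z$ correspond to the inner involutions in characteristic $0$, and they are the $W$-conjugates of the $\varpi_i$ with $m_i\leq2$. Apply Proposition \ref{semisimple}.
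\end{proof}

\begin{corollary}
Assume that $V=\g^*$, or that $p$ is not special. Then the spherical nilpotent orbits in $V$ are in dimension-preserving bijection with the spherical nilpotent orbits of the complex Lie algebra of the same type.
\end{corollary}
\begin{proof}
All components of an admissible subsystem have rank $1$, and no admissible subsystem is defective. Apply Theorem \ref{nilpotent} and Proposition \ref{dimension}.
\end{proof}

\begin{remark}
Outside the nilpotent cone the classification does depend on the characteristic. For instance, the Lie algebra of type $E_8$ has non-zero spherical semisimple elements only when $p=2$. It also differs from the classification in the group: for $p=2$ a spherical conjugacy class of $G$ is semisimple or unipotent up to a central element \cite{Co2}, whereas $\g$ and $\g^*$ have the mixed orbits of Table \ref{tmix}. The three families in $\g$ correspond to the mixed conjugacy classes found in zero and good odd characteristic in \cite{CCC,Ca}.
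\end{remark}

\section{Appendix}

We prove Lemma \ref{ranktwo}, by estimating a tangent space.

\begin{proof}
Put $y=s+v_\beta$, $\Theta=\Sigma\cap\Psi_s$ and $N=|\Sigma|/2$. The system $\hat\Sigma$ is irreducible of rank $2$, and $\hat\Theta$ is a proper closed subsystem of it. Let $E\subseteq V$ be the tangent space of $L_\Sigma.y$ at $y$. By Lemma \ref{levi},
\begin{equation}\label{upper}
\dim E\leq N+2 .
\end{equation}

The group generated by $T$ and $X_{\pm\beta}$ fixes $s$, and its orbit through $v_\beta$ is a cone over a projective line. So $E$ contains a $2$-dimensional subspace of $V_0\oplus V_\beta\oplus V_{-\beta}$. By \eqref{action}, $E$ also contains the vectors
\[
z_\delta=e_\delta.y=\pm a_\delta(s)v_\delta+c_{\delta\beta}v_{\delta+\beta}\qquad(\delta\in\Sigma,\ \delta\neq\pm\beta).
\]
These lie in the sum of the $V_\alpha$ with $\alpha\in\Phi\setminus\{\pm\beta\}$.

Order the roots $\delta\in\Sigma\setminus\Theta$ by the value of $\pair\delta{\beta^\vee}$. The projections of the corresponding $z_\delta$ to $\bigoplus_{\delta\in\Sigma\setminus\Theta}V_\delta$ then form a triangular system with non-zero diagonal, so they are linearly independent. Therefore $\dim E\geq|\Sigma\setminus\Theta|+2$, and \eqref{upper} gives $|\Theta|\geq N$.

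A proper closed subsystem of $A_2$ has at most $2$ roots, so $\Sigma$ is not of type $A_2$.

Suppose that $\Sigma$ has type $G_2$. Then $\hat\Theta$ has at least $6$ roots, so it is the set of long roots of $\hat\Sigma$. Three times a short root lies in $\Z\hat\Theta$, which forces $p=3$. Hence $\Theta$ consists of the long roots if $V=\g$, and of the short roots if $V=\g^*$. Choose $\delta\in\Theta$ with $\delta+\beta\in\Theta$. By \eqref{constants}, $c_{\delta\beta}=\pm1$ in the first case and $c_{\delta\beta}=\pm2$ in the second. So $z_\delta$ is a non-zero multiple of $v_{\delta+\beta}$, and its projection to $\bigoplus_{\alpha\in\Sigma\setminus\Theta}V_\alpha$ is zero. It is therefore independent of the $6+2$ vectors already found. This gives $\dim E\geq9$, contrary to \eqref{upper}.

Thus $\Sigma$ has type $B_2$. The only proper closed subsystem of $\hat\Sigma$ with at least $4$ roots is the set of long roots, so this set is $\hat\Theta$. Twice a short root is a sum of two long roots, and $\phi_s$ does not vanish on the short roots. Hence $p=2$.
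\end{proof}

\end{document}
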